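\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Z}{\mathbf{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm1}{Theorem~1}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of a height bound for the modular polynomial]{A short proof of an explicit height bound\\for the classical modular polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05; Secondary 11F27}

\begin{abstract}
Br\"oker and Sutherland showed that the classical modular polynomial of prime level $l$ has logarithmic height at most $6l\log l+16l+14\sqrt{l}\log l$.
By averaging a theta series, we give a short proof of the stronger bound $6l\log l+15l$.
The argument treats all primes at once and needs no machine computation.
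\end{abstract}

\maketitle

\section{Introduction}
Let $\HH$ denote the upper half-plane and $j$ the modular invariant.
The classical modular polynomial $\Phi_l\in\Z[X,Y]$ of prime level $l$ is the irreducible polynomial, monic in $X$, that vanishes at $(j(lz),j(z))$ for all $z\in\HH$.
Its height $h(\Phi_l)$ is the logarithm of the largest absolute value of a coefficient.

A theorem of Cohen \cite{Cohen} gives $h(\Phi_l)=6l\log l+O(l)$, and Br\"oker and Sutherland prove in \cite[Thm.~1]{BS} the explicit inequality
\begin{equation}\label{BSbound}
h(\Phi_l)\le 6l\log l+16l+14\sqrt{l}\log l.
\end{equation}
Their proof uses a Farey dissection, Ramanujan sums, explicit estimates for the M\"obius function, and interpolation, and it settles the primes below 3600 by machine.
Later work extends to composite level. At prime level it gives
$$
h(\Phi_l)\le 6(l-1)\log l+6(l+1)C,
$$
with $C=\log\log l+4.436$ due to Breuer and Pazuki \cite{BP}, with $C=9.5387$ due to Breuer, Gij\'on G\'omez, and Pazuki \cite{BGP}, and with $C=7.6928$ due to Zhang \cite{Zhang}.
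These results also rely on interpolation and machine computation, and they do not imply~(\ref{BSbound}).
Our aim is to give a short proof of (\ref{BSbound}), in the following sharper form.

\begin{theorem}\label{main}
If $l$ is any prime, then $h(\Phi_l)<6l\log l+15l$.
\end{theorem}

\noindent
The closest earlier arguments are those of \cite{BP,BGP}, from which we take our first step: write $j=E_4^3/\Delta$, and remove the denominators from the roots of $\Phi_l(X,j(z))$ with a product formula found in Autissier's work \cite[Lemme~2.2]{Autissier}.
Those papers then move each of the $l+1$ corresponding points of $\HH$ into the fundamental domain, and most of their effort goes into estimating how high the points land.

The new step is to bound the numerators, on all of $\HH$, by a power of one theta series (Lemma~\ref{lemma:majorant}).
This series can be summed over the $l+1$ points by orthogonality of characters (Lemma~\ref{lemma:average}), and the inequality of arithmetic and geometric means then bounds the product.
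We also replace interpolation by Cauchy's inequality on $|X|=|Y|=1$; in a similar spirit, Ehrlich and Kieffer \cite{EK} bound the heights of other modular polynomials through their values at roots of unity.
Only textbook formulas for $\Phi_l$, $j$, $\Delta$, and Jacobi's theta functions are used without proof.

\section{Bounding the coefficients}
For $z=x+iy\in\HH$ we put $q=e^{2\pi iz}$, so that $j=E_4^3/\Delta$, where
\begin{equation}\label{qseries}
E_4(z)=1+240\sum_{n\ge1}\frac{n^3q^n}{1-q^n}\qquad\text{and}\qquad\Delta(z)=q\prod_{n\ge1}(1-q^n)^{24},
\end{equation}
see \cite[Ch.~VII]{Serre}.
Fix a prime $l$, and set $z_b=(z+b)/l$ for $0\le b<l$ and $z_l=lz$.
By \cite[Ch.~5.2]{Lang}, these points give the factorization
\begin{equation}\label{factorization}
\Phi_l(X,j(z))=\prod_{b=0}^{l}\bigl(X-j(z_b)\bigr).
\end{equation}

\begin{lemma}\label{lemma:product}
If $z\in\HH$ and $|X|=1$, then
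$$
\bigl|\Phi_l(X,j(z))\bigr|\le|\Delta(z)|^{-(l+1)}\prod_{b=0}^{l}\bigl(|E_4(z_b)|^3+|\Delta(z_b)|\bigr).
$$
\end{lemma}
\begin{proof}
We have $|X-j|\le(|E_4|^3+|\Delta|)/|\Delta|$, so by (\ref{factorization}) it is enough to show that $\prod_{b=0}^l|\Delta(z_b)|=|\Delta(z)|^{l+1}$.
Let $q_b=e^{2\pi iz_b}$.
Since $q_0,\ldots,q_{l-1}$ are the $l$th roots of~$q$, the product $\prod_{b<l}(1-q_b^n)$ equals $1-q^n$ if $l\nmid n$, and $(1-q^{n/l})^l$ if $l\mid n$.
Together with $q_l=q^l$, this gives
$$
\prod_{b=0}^l\prod_{n\ge1}(1-q_b^n)=\prod_{n\ge1}(1-q^n)^{l+1}\qquad\text{and}\qquad\prod_{b=0}^l|q_b|=|q|^{l+1},
$$
and the claim follows from (\ref{qseries}).
\end{proof}

To estimate the factors in Lemma~\ref{lemma:product}, we introduce the series
$$
A(z)=\sum_{r\in2\Z}e^{\pi ir^2z/2},\qquad B(z)=\sum_{r\in2\Z+1}e^{\pi ir^2z/2},\qquad F(z)=|A(z)|^2+|B(z)|^2.
$$
They satisfy the classical identities
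\begin{equation}\label{identities}
E_4=A^8+14A^4B^4+B^8\qquad\text{and}\qquad16\Delta=A^4B^4(A^4-B^4)^4,
\end{equation}
familiar from the theory of codes and lattices \cite{BE}. The appendix recalls how they follow from Jacobi's formulas.

\begin{lemma}\label{lemma:majorant}
The inequality $|E_4|^3+|\Delta|\le\frac{257}{256}F^{12}$ holds throughout $\HH$.
\end{lemma}
\begin{proof}
Let $u=|A|^2$ and $v=|B|^2$, so that $F=u+v$. By (\ref{identities}),
$$
|E_4|\le u^4+14u^2v^2+v^4=F^4-4uv(u-v)^2\le F^4.
$$
From $uv\le F^2/4$ and $u^2+v^2\le F^2$ we also get $|\Delta|\le u^2v^2(u^2+v^2)^4/16\le F^{12}/256$.
\end{proof}

We next sum $F$ over the points $z_b$.
For $t>0$, let $\vartheta(t)=\sum_{n\in\Z}e^{-\pi n^2t}$.
This function is decreasing, and Poisson summation gives $\vartheta(1/t)=\sqrt{t}\,\vartheta(t)$.

\begin{lemma}\label{lemma:average}
If $z=x+iy\in\HH$, then
$$
F(z_l)+\frac1l\sum_{b=0}^{l-1}F(z_b)\le2\sqrt{l/y}\;\vartheta(ly)\,\vartheta(l/y).
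$$
\end{lemma}
\begin{proof}
The pairs of integers $(r,s)$ of equal parity are the pairs $(m+n,m-n)$ with $m,n\in\Z$.
Expanding $A\overline{A}+B\overline{B}$ therefore gives the absolutely convergent series
\begin{equation}\label{Fseries}
F(z)=\sum_{r\equiv s\bmod2}e^{\pi i(r^2z-s^2\bar z)/2}=\sum_{m,n\in\Z}e^{2\pi imnx-\pi(m^2+n^2)y}.
\end{equation}
Let $w_{m,n}=e^{(2\pi imnx-\pi(m^2+n^2)y)/l}$.
For $0\le b<l$ we have $F(z_b)=\sum e^{2\pi imnb/l}w_{m,n}$.
Averaging over these $b$ leaves the sum of the $w_{m,n}$ with $l\mid mn$, that is, with $l\mid m$ \emph{or} $l\mid n$.
On the other hand, $F(z_l)$ is the sum of the $w_{m,n}$ with $l\mid m$ \emph{and} $l\mid n$.
As $w_{m,n}=w_{n,m}$, it follows that
$$
F(z_l)+\frac1l\sum_{b=0}^{l-1}F(z_b)=2\sum_{m,n\in\Z}w_{lm,n}\le2\sum_{m,n\in\Z}|w_{lm,n}|=2\,\vartheta(ly)\,\vartheta(y/l).
$$
Finally, $\vartheta(y/l)=\sqrt{l/y}\;\vartheta(l/y)$.
\end{proof}

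\begin{remark}
A well-known application of Poisson summation turns (\ref{Fseries}) into $\sqrt{y}\,F(z)=\sum_{m,n}e^{-\pi|mz+n|^2/y}$.
Lemma~\ref{lemma:average} thus amounts to averaging a Gaussian sum over the sublattices of index $l$ in $\Z z+\Z$.
Averages of this kind are standard in proofs of the Minkowski--Hlawka theorem, see \cite{Rogers}.
This interpretation motivated the choice of $F$, but the proof does not depend on it.
\end{remark}

It remains to locate the points $z$ at which the lemmas will be applied.

\begin{lemma}\label{lemma:basepoint}
Each $Y\in\C$ with $|Y|=1$ equals $j(z)$ for some $z=x+iy$ satisfying
$$
5/6<y<6/5\qquad\text{and}\qquad-\log\bigl(y^6|\Delta(z)|\bigr)<6.6.
$$
\end{lemma}
\begin{proof}
Choose $z$ in the standard fundamental domain with $j(z)=Y$. Then $y\ge\sqrt3/2>5/6$.
By (\ref{qseries}), the power series $j-q^{-1}$ has nonnegative coefficients.
If $y\ge1$, it follows that $|j(z)-q^{-1}|<j(i)=1728$, hence $2\pi y<\log1729<7.5$.
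Thus $y<6/5$ in every case.

Applying $-\log|1-q^n|\le|q|^n/(1-|q|)$ to the product for $\Delta$, we find that
$$
-\log\bigl(y^6|\Delta(z)|\bigr)\le(2\pi y-6\log y)+\frac{24|q|}{(1-|q|)^2}.
$$
The function $2\pi y-6\log y$ is convex, with values $6.32\ldots$ at $5/6$ and $6.44\ldots$ at $6/5$, so the first term is less than $6.45$.
The second is less than $0.13$, because $|q|\le e^{-\pi\sqrt3}<1/200$.
\end{proof}

\begin{thm1}
If $l$ is any prime, then $h(\Phi_l)<6l\log l+15l$.
\end{thm1}
\begin{proof}
By Cauchy's inequality, there are $X$ and $Y$ on the unit circle such that $h(\Phi_l)\le\log|\Phi_l(X,Y)|$.
Write $Y=j(z)$ as in Lemma~\ref{lemma:basepoint}, and let $T=\vartheta(5l/6)$, which is an upper bound for both $\vartheta(ly)$ and $\vartheta(l/y)$.

We apply the inequality of arithmetic and geometric means to the $l+1$ numbers $F(z_0)/l,\ldots,F(z_{l-1})/l,F(z_l)$.
Their sum is bounded in Lemma~\ref{lemma:average}, so
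\begin{equation}\label{amgm}
\prod_{b=0}^lF(z_b)\le l^l\left(\frac{2T^2\sqrt{l/y}}{l+1}\right)^{l+1}=\delta\,l^{(l-1)/2}\left(\frac{2}{\sqrt y}\right)^{l+1},
\end{equation}
where $\delta=\bigl(lT^2/(l+1)\bigr)^{l+1}$.
Since $e^{5\pi/6}>13$, comparison with a geometric series gives $T-1\le2/(13^l-1)$.
Using $\log t\le t-1$ and $l\ge2$, we get
$$
\log\delta=(l+1)\log\frac{l}{l+1}+2(l+1)\log T\le-1+\frac{4(l+1)}{13^l-1}\le-\frac{13}{14}<-\frac{11}{12}.
$$

We now combine Lemmas~\ref{lemma:product} and~\ref{lemma:majorant} with (\ref{amgm}), and then use Lemma~\ref{lemma:basepoint}.
Noting that $2^{12}\cdot\frac{257}{256}=4112<e^{8.4}$, we obtain
\begin{align*}
h(\Phi_l)&\le6(l-1)\log l+(l+1)\Bigl(\log4112-\log\bigl(y^6|\Delta(z)|\bigr)\Bigr)+12\log\delta\\
&<6(l-1)\log l+15(l+1)-11\\
&=6l\log l+15l+(4-6\log l).
\end{align*}
The last term is negative, because $6\log2>4$.
\end{proof}

Both of the bounds of Br\"oker and Sutherland \cite[Thm.~1 and Cor.~9]{BS} follow at once.

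\begin{corollary}
If $l$ is any prime, then $h(\Phi_l)\le6l\log l+16l+\min(14\sqrt l\log l,\,2l)$.
\end{corollary}

The table in \cite{BS} shows that $(h(\Phi_l)-6l\log l)/l$ lies between $11.8$ and $11.9$ for $1000<l\le3607$.
At $l=3607$, the bound of Theorem~\ref{main} is about five percent above the true height.
Br\"oker and Sutherland conjecture that $h(\Phi_l)<6l\log l+12l$ for $l>30$, and our argument does not reach that constant.

\section{Appendix}
For completeness we derive (\ref{identities}).
Jacobi's theta constants are
$$
\theta_2=\sum_{n\in\Z+\frac12}e^{\pi in^2z},\qquad\theta_3=\sum_{n\in\Z}e^{\pi in^2z},\qquad\theta_4=\sum_{n\in\Z}(-1)^ne^{\pi in^2z},
$$
and we quote from \cite[Ch.~4]{CS} the standard formulas
\begin{equation}\label{jacobi}
2E_4=\theta_2^8+\theta_3^8+\theta_4^8\qquad\text{and}\qquad256\Delta=(\theta_2\theta_3\theta_4)^8.
\end{equation}

\begin{lemma}
The identities (\ref{identities}) hold on $\HH$.
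\end{lemma}
\begin{proof}
Expand $A^2\pm B^2$ and $2AB$ as sums over pairs $(r,s)$, and substitute $(r,s)=(m+n,m-n)$, so that $(r^2+s^2)/2=m^2+n^2$.
Pairs of equal parity correspond to $m,n\in\Z$, and pairs of opposite parity to $m,n\in\Z+\frac12$. Hence
$$
A^2+B^2=\theta_3^2,\qquad A^2-B^2=\theta_4^2,\qquad2AB=\theta_2^2.
$$
Inserting these in (\ref{jacobi}) gives (\ref{identities}).
\end{proof}

\end{document}
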